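# Reflection-Free Extensional Equality with Open Universes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing type theories that combine function extensionality, judgmental unicity of identity proofs (UIP), canonicity and decidable type checking make type constructors injective, and so cannot read a universe as a Grothendieck universe. We present ZTT, a type theory with all four properties *and* the naive set-theoretic semantics. It has impredicative strict propositions and quotients, and it is also modeled by the Hofmann–Streicher universes of every presheaf topos. The idea is to cast an element along a proof that it belongs to the target type, instead of along an equation between types.

We also prove that some commitment about universes is unavoidable. Every consistent theory with the four properties proves that two contractible types are unequal, and hence is not conservative over extensional type theory. No such theory has a subobject classifier.

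## 1 Introduction

An extensional equality type has to meet demands of two kinds. Syntactically, closed terms should compute, typing should be decidable, and two proofs of one equation should never need to be compared. Semantically, a theorem of the formalism should be a theorem about sets or presheaves, with each symbol given its usual meaning.

Equality reflection meets the semantic demand and gives up decidability. The known ways of meeting the syntactic demands change the meaning of the universe. This paper asks how much of that change is necessary.

### 1.1 Observational and cubical equality

Observational Type Theory [3] computes a coercion by recursion on its source and target types, without inspecting the proof of their equality. Sterling, Angiuli and Gratzer recast this idea cubically as XTT, for which they proved canonicity and conjectured decidable typing [23, 24]. Pujet and Tabareau proved decidability and canonicity for observational theories with a hierarchy of universes [20], with impredicative propositions [21], and with inductive types and coercions that compute on reflexivity [22].

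### 1.2 The problem of injective type constructors

To coerce a function along an equation between $A\to B$ and $A'\to B'$, these theories coerce its argument from $A'$ to $A$ and its result from $B$ to $B'$. They therefore extract equations between the components from the given one, by type-case in XTT and by injectivity laws in the others. These principles are false of sets: $\emptyset\to\mathbb N$ and $\emptyset\to 2$ are the same set.

The authors of XTT single out the injectivity and disjointness of type constructors as the issue that successors of their theory must resolve [23, §2.2]. In the journal version they argue that deciding equality of coercions in OTT and XTT depends on injectivity [24, §1]. Gratzer [12] records that the theory of [20] has no standard set-theoretic model, and builds inductive-recursive universes to model it instead.

### 1.3 Proof irrelevance and undecidability

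Theories in the style of Werner [27] and of Lean [4] have proof irrelevance and a simple set model, but their coercions get stuck on extensionality axioms. Coquand [7] proves normalization for impredicative strict propositions without a coercion operator; an unrestricted coercion rule can break normalization [1].

Eliminating accessibility proofs from strict propositions makes conversion undecidable [4, 11], which led Felicissimo et al. to use two variants of that eliminator [10]. The tension between strict propositions and function comprehension is discussed in [24, §8]. These undecidability results concern particular rules, and leave room for better ones.

### 1.4 Our contribution: ZTT

To coerce $f:A\to B$ to $A'\to B'$, one does not need the components to be equal. One needs each argument $a':A'$ to belong to $A$, and each result $f(a')$ to belong to $B'$. In set theory both facts follow from $f\in(A'\to B')$, because a graph determines its domain and its values. ZTT is a dimension-free type theory built around this observation.

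**Theorem A.** *ZTT extends Martin-Löf type theory with function extensionality, judgmental UIP, an impredicative extensional type of strict propositions, and quotients. It has the following properties.*

1. *It has a model in sets in which the universes are Grothendieck universes, the connectives have their usual meanings, and every coercion is the identity. It has a model in every presheaf topos, with the Hofmann–Streicher universes.*
2. *Its judgmental equality and its typing relation are decidable.*
3. *Every closed natural number is judgmentally equal to a unique numeral.*

*Properties 2 and 3 persist if one postulates excluded middle for propositions, and that types with the same elements are equal.*

One might hope for more: a theory with these syntactic properties that is sound for every model of extensional type theory (ETT). No choice of rules achieves this.

**Theorem B.** *Let $\mathcal T$ be a consistent extension of Martin-Löf type theory with function extensionality, judgmental UIP, canonicity and decidable judgmental equality.*

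1. *$\mathcal T$ proves that two closed contractible types are unequal. In particular, it is not conservative over ETT.*
2. *$\mathcal T$ has no subobject classifier, and does not have effective quotients of all subsingleton-valued equivalence relations.*

Thus the problem raised in [23] has a positive answer for the standard universes and a negative answer for arbitrary ones. Moreover, the type of propositions proposed in [23, §2.3] cannot be a subobject classifier in a decidable theory with canonicity for natural numbers. Section 5 gives the precise hypotheses.

Several ingredients are borrowed. Heterogeneous equality is due to McBride [17]. Versions that do not entail equality of the indices occur in setoid models (see [19]), and Cedille retypes terms along an untyped equality [26]. Leaving proofs unevaluated, and deducing canonicity from normalization and a model, follow [3, 20, 21]. Our normalization proof combines Coquand's gluing argument [6] with the inductive codes of [23].

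We work in ZFC with inaccessible cardinals $\kappa_0<\kappa_1<\cdots$.

## 2 Programming and proving in ZTT

We specify ZTT as a generalized algebraic theory [5]. A model is a category with families [8] whose types over $\Gamma$ are sorted into sets $\mathrm{Ty}_k(\Gamma)$ for $k\in\mathbb N$, equipped with the operators below, all commuting with substitution. As in [23], the syntax is the initial model. We use named variables, write $B(a)$ for substitution, and reserve $=$ for judgmental equality.

**Functions, pairs, numbers and universes.** If $A$ has level $k$ and the family $B$ has level $l$, then $\Pi_A B$ and $\Sigma_A B$ have level $\max(k,l)$ and satisfy the usual $\beta$ and $\eta$ laws. The type $\mathsf N$ has level $0$, with a dependent eliminator $\mathsf{rec}$ into every level and its two computation rules. The universe $\mathsf U_k$ has level $k+1$. Mutually inverse operators $\mathsf{El}$ and $\mathsf{code}$, usually left implicit, identify its elements with the types of level $k$.

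**Propositions.** There is a type $\Omega$ of level $0$. Each $P:\Omega$ determines a type $[P]$ of level $0$, any two of whose elements are judgmentally equal. We say that $P$ *holds* when $[P]$ is inhabited.

For $A$ of any level and $P(x):\Omega$, we have $\forall x{:}A.\,P(x):\Omega$, with introduction and elimination rules for its proofs. We put $P\Rightarrow Q\triangleq\forall\_{:}[P].\,Q$, and define $\bot,\top,\wedge,\vee,\exists$ by their impredicative encodings.

For $a:A$ and $b:B$, where the types and their levels are unrelated, there is a proposition $a\approx b:\Omega$.

**Quotients.** For $A$ of level $k$ and $R(x,y):\Omega$, there is a type $A/R$ of level $k$, with elements $\mathsf{cl}(a)$ for $a:A$. Suppose given a family $C$ over $A/R$ of any level, terms $f(x):C(\mathsf{cl}\,x)$, and a proof of $\forall x\,y.\ R(x,y)\Rightarrow f(x)\approx f(y)$. Then we have $\mathsf{qelim}(f,q):C(q)$, with $\mathsf{qelim}(f,\mathsf{cl}\,a)=f(a)$.

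### 2.1 Untyped equality and membership

We read $a\approx b$ as saying that $a$ and $b$ are the same object. It does not assert that their types are equal. For $a:A$ and a type $B$, define
$$a\mathrel\varepsilon B\ \triangleq\ \exists b{:}B.\ a\approx b.$$

Each axiom below is an operator returning a proof. The first three are familiar.

- **(E1)** The relation $\approx$ is reflexive, symmetric and transitive, across arbitrary types.
- **(E2)** If $a,a':A$ and $P$ is a predicate on $A$, then $a\approx a'\Rightarrow P(a)\Rightarrow P(a')$.
- **(E3)** For $f,g$ of the same function type, $(\forall x.\ f\,x\approx g\,x)\Rightarrow f\approx g$. Also $(P\Leftrightarrow Q)\Rightarrow P\approx Q$, and $R(a,a')\Rightarrow\mathsf{cl}\,a\approx\mathsf{cl}\,a'$.

In place of injectivity for types, we have *inversion* axioms for elements. Let $f:\Pi_AB$, $f':\Pi_{A'}B'$, $z:\Sigma_AB$, $z':\Sigma_{A'}B'$ and $q':A'/R'$.

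- **(I1)** $f\approx f'\Rightarrow\forall a'{:}A'.\ a'\mathrel\varepsilon A$.
- **(I2)** $f\approx f'\Rightarrow a\approx a'\Rightarrow f\,a\approx f'\,a'$, for $a:A$ and $a':A'$.
- **(I3)** $z\approx z'\Rightarrow(\mathsf{fst}\,z\approx\mathsf{fst}\,z')\wedge(\mathsf{snd}\,z\approx\mathsf{snd}\,z')$.
- **(I4)** $\mathsf{cl}\,a\approx q'\Rightarrow\exists a'{:}A'.\ (a\approx a')\wedge(\mathsf{cl}\,a'\approx q')$, where $\mathsf{cl}\,a:A/R$.

### 2.2 Casting along membership

The last operator is the cast, whose proof argument we omit from the notation:
$$\frac{a:A\qquad p:[a\mathrel\varepsilon B]}{\mathsf{cast}_{A,B}(a):B}$$
It comes with the *coherence* axiom $a\approx\mathsf{cast}_{A,B}(a)$.

**How casts compute.** We impose four equations, each for arbitrary proof arguments making both sides well formed.

- **(C1)** $\mathsf{cast}_{A,A}(a)=a$.
- **(C2)** $\mathsf{cast}_{\Pi_AB,\,\Pi_{A'}B'}(f)\,a'=\mathsf{cast}_{B(a),B'(a')}(f\,a)$, where $a\triangleq\mathsf{cast}_{A',A}(a')$.
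- **(C3)** $\mathsf{cast}_{\Sigma_AB,\,\Sigma_{A'}B'}(z)=\big(a',\ \mathsf{cast}_{B(\mathsf{fst}\,z),B'(a')}(\mathsf{snd}\,z)\big)$, where $a'\triangleq\mathsf{cast}_{A,A'}(\mathsf{fst}\,z)$.
- **(C4)** $\mathsf{cast}_{A/R,\,A'/R'}(\mathsf{cl}\,a)=\mathsf{cl}(\mathsf{cast}_{A,A'}(a))$.

This completes the definition of ZTT. The next lemma does the work that type-case does in XTT.

**Lemma 2.1.** *In any context, if the left side of (C2), (C3) or (C4) is well formed, then the proofs required by its right side exist.*

*Proof.* For (C2), let $f'$ be the cast of $f$, so that $f\approx f'$. By (I1) we have $a'\mathrel\varepsilon A$. Hence $a$ is well formed and $a\approx a'$. By (I2) we have $f\,a\approx f'\,a'$, and so $f\,a\mathrel\varepsilon B'(a')$.

For (C3), let $z'$ be the cast of $z$. By (I3) we have $\mathsf{fst}\,z\mathrel\varepsilon A'$ and $\mathsf{snd}\,z\mathrel\varepsilon B'(\mathsf{fst}\,z')$. Hence $a'$ is well formed and $\mathsf{fst}\,z'\approx\mathsf{fst}\,z\approx a'$. Applying (E2) to the predicate $\mathsf{snd}\,z\mathrel\varepsilon B'(-)$ gives $\mathsf{snd}\,z\mathrel\varepsilon B'(a')$.

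For (C4), let $q'$ be the cast of $\mathsf{cl}\,a$. By (I4) there exists $a'':A'$ with $a\approx a''$ and $\mathsf{cl}\,a''\approx q'$. In particular $a\mathrel\varepsilon A'$. ∎

**Example 2.2 (Identity types).** Put $\mathsf{Id}_A(a,b)\triangleq[a\approx b]$. This type satisfies judgmental UIP, and function extensionality by (E3). Given a family $C(y,e)$ and an element $d:C(a,\mathsf{refl})$, consider the predicate
$$P(y)\triangleq\forall e{:}[a\approx y].\ d\mathrel\varepsilon C(y,e).$$
It holds at $a$ by proof irrelevance and reflexivity. Given $e:\mathsf{Id}_A(a,b)$, it holds at $b$ by (E2). We may therefore define $\mathsf J(d,e):C(b,e)$ as the cast of $d$, and (C1) gives $\mathsf J(d,\mathsf{refl})=d$.

Similarly, a proof of $\bot$ gives $0\mathrel\varepsilon B$ for every $B$, so $[\bot]$ eliminates into all types.

### 2.3 Future extensions

We do not treat general inductive types, cumulativity, or universes of sheaves. Section 4 has the shape of normalization by evaluation, but we prove only decidability and make no claim about efficiency.

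## 3 Algebraic model theory and open universes

In this section we prove Theorem A(1). Casts need no separate attention in extensional models.

**Lemma 3.1.** *Suppose a category with families models all of ZTT except for the cast, its coherence axiom and (C1)–(C4). Suppose also that, in every context:*

- *terms of the same type that are related by $\approx$ are equal;*
- *whenever $a\mathrel\varepsilon B$ holds, there is a term $b:B$ with $a\approx b$.*

*Then it extends to a model of ZTT.*

*Proof.* The term $b$ is unique, so taking it as the cast commutes with substitution. Coherence and (C1) are immediate.

Use the notation of Lemma 2.1, whose proof does not involve (C1)–(C4). Both sides of (C2) are related by $\approx$ to $f\,a$, so they are equal. In (C3), both first components are related to $\mathsf{fst}\,z$ and both second components to $\mathsf{snd}\,z$. In (C4), the element $a''$ equals the cast of $a$, and $\mathsf{cl}\,a''=q'$. ∎

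**Construction 3.2 (The naive model).** Contexts are sets, and types of level $k$ are families of sets in $V_{\kappa_k}$. We put
$$\mathsf U_k=V_{\kappa_k},\qquad \mathsf N=\omega,\qquad \Omega=\mathcal P(\{\emptyset\}),\qquad [P]=P.$$
The elements of $\Pi_AB$ are graphs of functions, those of $\Sigma_AB$ are ordered pairs, and those of $A/R$ are the classes of the equivalence relation generated by $R$. The quantifier $\forall$ has its ordinary meaning, and therefore so do the encoded connectives.

Let $a\approx b$ be true when $a$ and $b$ are the same set. Then $a\mathrel\varepsilon B$ means $a\in B$, and (E1)–(E3) are clear. Axioms (I1) and (I2) hold because a graph determines its domain and values, and (I3) because a pair determines its components. For (I4), if $\mathsf{cl}\,a=q'$ then $a\in q'\subseteq A'$, and we take $a'=a$. The premise of $\mathsf{qelim}$ makes $f$ constant on classes. Lemma 3.1 now applies, and every cast is the identity. ∎

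In this model $[\bot]\to\mathsf N$ equals $[\bot]\to\Omega$, and $\mathsf N\times[\bot]$ equals $\mathsf N\to[\bot]$. So ZTT proves neither injectivity nor disjointness of its type constructors, and cannot define type-case.

**Construction 3.3 (The tagged model).** The naive model has accidental coincidences; for instance, the empty function is the number zero. For canonicity we use a variant without them.

Give distinct numerical tags to the *heads* $\Pi,\Sigma,\mathsf{Quo},\mathsf N,\Omega,\mathsf{Prf},\mathsf U_0,\mathsf U_1,\dots$, where $\mathsf{Quo}$ is the head of $A/R$ and $\mathsf{Prf}$ is the head of $[P]$. Whenever Construction 3.2 forms a set $X$ with head $h$, use $\{h\}\times X$ instead, and let the operators add and remove tags.

Types of level $k$ are still arbitrary families of sets in $V_{\kappa_k}$, and $\approx$ is still equality of sets. Each inversion axiom compares elements with the same tag, so it holds as before. *Types formed with different heads now have no common element.* ∎

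Both models satisfy excluded middle for $\Omega$, and *extensionality of universes*:
$$\forall X\,Y{:}\mathsf U_k.\ (\forall x{:}X.\ x\mathrel\varepsilon Y)\Rightarrow(\forall y{:}Y.\ y\mathrel\varepsilon X)\Rightarrow X\approx Y.$$

**Construction 3.4 (Presheaves).** Let $\mathcal C\in V_{\kappa_0}$ be a category. We start from the standard presheaf model. Types of level $k$ over $\Gamma$ are $V_{\kappa_k}$-valued presheaves on the category of elements of $\Gamma$. The type $\mathsf U_k$ is the Hofmann–Streicher universe [14], and $\Omega$ is the presheaf of sieves. Pairs and quotients are formed pointwise.

Let $\rho\in\Gamma(c)$. The *trace* of $a\in A(\rho)$ is the function $\mathrm{tr}(a)$ that sends each arrow $u$ into $c$ to the restriction $a\cdot u$. It determines $a$, and also every $\mathrm{tr}(a\cdot u)$. We interpret $a\approx b$ by the sieve
$$\{u\mid \mathrm{tr}(a\cdot u)=\mathrm{tr}(b\cdot u)\}.$$
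This is maximal exactly when $\mathrm{tr}(a)=\mathrm{tr}(b)$. It is an equivalence relation, and on a single type it is equality. This gives (E1)–(E3) and the quotient eliminator.

It remains to choose representations of functions and of classes. An element $g$ of the usual product $\Pi_AB$ at $\rho$ is a natural family of functions $g_u$ defined on the sets $A(\rho\cdot u)$. We represent it by
$$\{(u,\ \mathrm{tr}(x),\ \mathrm{tr}(g_u(x)))\mid x\in A(\rho\cdot u)\}.$$
We represent an equivalence class by the set of traces of its members. Both representations are injective, and depend only on the restrictions of the data along $\rho$. They therefore give isomorphic types, chosen stably under substitution.

We check the inversion axioms at each stage. If $f\approx f'$, the two sets of triples coincide. So every $x'\in A'(\rho\cdot u)$ has the trace of some $x\in A(\rho\cdot u)$, and the two values have the same trace. This proves (I1) and (I2). The trace of a pair determines the traces of its components, which proves (I3). If $\mathsf{cl}\,a\approx q'$, some member of the class $q'$ has the same trace as $a$, which proves (I4).

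Finally, if $a\mathrel\varepsilon B$ holds, then at each $\rho$ there is a unique element of $B(\rho)$ with the trace of $a$. These elements are natural in $\rho$ by uniqueness, so Lemma 3.1 applies. ∎

## 4 Logical families, normalization and canonicity

Fix a computable sequence $\mathcal A$ of closed propositions of ZTT, possibly empty. Let $\mathcal S$ be the initial model of ZTT extended with a proof constant for each member of $\mathcal A$. The following two theorems give the rest of Theorem A.

**Theorem 4.1 (Decidability).** *Equality of types, equality of terms, and typing of expressions are decidable in $\mathcal S$.*

**Theorem 4.2 (Canonicity).** *If the members of $\mathcal A$ are true in the tagged model, then every closed term of type $\mathsf N$ in $\mathcal S$ equals a unique numeral.*

### 4.1 Expressions and normal forms

A *telescope* $\Psi$ is a context of $\mathcal S$ presented as a list of types. An *expression* is a finite tree of operators and de Bruijn variables $x_i$, in which each operator carries all of its arguments, including its type annotations.

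Following Streicher [25], an expression *denotes* at most one type or typed term of $\mathcal S$ in a given telescope. To find it, interpret the arguments from left to right, extending the telescope under binders. Check that each argument has the type the operator demands, and then apply the operator. This defines the typing relation on expressions.

A *skeleton* is like an expression, with three changes. The proof arguments of $\mathsf{cast}$ and $\mathsf{qelim}$ are omitted. A single operator $\mathsf{prf}(P)$, standing for a proof of $P$, replaces all the proof-forming operators. An ascription $\mathsf{up}(T,n)$ denotes what $n$ denotes, provided that its type is the one denoted by $T$.

A skeleton denotes only if all the missing proofs exist. These proofs are unique, so **a skeleton still denotes at most one thing**. This fact does not depend on any injectivity property of $\mathcal S$.

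Normal types $T$, normal terms $v$ and neutral terms $n$ are the following skeletons, with binders in the evident places:
$$\begin{aligned}
T::={}&\Pi(T,T)\mid\Sigma(T,T)\mid\mathsf{Quo}(T,v)\mid\mathsf N\mid\Omega\mid\mathsf{Prf}(v)\mid\mathsf U_k\mid\mathsf{El}(n)\\
v::={}&\mathsf{lam}(T,T,v)\mid\mathsf{pair}(T,T,v,v)\mid\mathsf{zero}\mid\mathsf{suc}(v)\mid\mathsf{cl}(T,v,v)\\
&\mid\mathsf{prf}(v)\mid\mathsf{all}(T,v)\mid\mathsf{eq}(T,T,v,v)\mid\mathsf{code}(T)\mid\mathsf{up}(T,n)\\
n::={}&x_i\mid\mathsf{app}(T,T,n,v)\mid\mathsf{fst}(T,T,n)\mid\mathsf{snd}(T,T,n)\\
&\mid\mathsf{rec}(T,v,v,n)\mid\mathsf{qelim}(T,v,T,v,n)\mid\mathsf{cast}(T,T,v)
\end{aligned}$$
Here $\mathsf{all}$ and $\mathsf{eq}$ stand for $\forall$ and $\approx$. There are two side conditions.

- In $\mathsf{up}(T,n)$, the head of $T$ is $\mathsf N$, $\Omega$, $\mathsf{Quo}$ or $\mathsf{El}$.
- In $\mathsf{cast}(T,T',v)$, either the heads of $T$ and $T'$ differ, or else $T\neq T'$, their common head is $\mathsf{El}$ or $\mathsf{Quo}$, and $v$ has head $\mathsf{up}$.

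Distinct universes count as distinct heads.

### 4.2 Presheaves over thinnings

As in [2], let $\mathcal W$ be the category of telescopes and *thinnings*. Thinnings are generated by the identity of the empty telescope and by two rules: from $w:\Phi\to\Psi$ one forms $w\circ\mathsf p:\Phi.B\to\Psi$ and $w^+:\Phi.A[w]\to\Psi.A$.

A thinning acts on $\mathcal S$ as a substitution and on skeletons as an injective renumbering of variables. These actions are compatible with denotation. The second preserves heads, equality and inequality of skeletons, and hence both side conditions.

We work in the internal language of presheaves on $\mathcal W$, with cumulative Hofmann–Streicher universes $\mathcal V_k$. The syntax gives presheaves $\mathrm{Ty}_k$ and $\mathrm{Tm}(A)$. Write $\mathrm{NfTy}(A)$ for the normal types denoting $A$, and $\mathrm{Nf}(a)$ and $\mathrm{Ne}(a)$ for the normal and neutral terms denoting $a$. Because thinnings preserve inequality, equality of skeletons is internally decidable.

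**Binders.** Let $B$ be a syntactic family over $A$; at stage $\Psi$, this is a type over $\Psi.A$. Suppose $\varphi$ assigns an element of $\mathrm{NfTy}(B(a))$ to each $a:\mathrm{Tm}(A)$ and $x:\mathrm{Ne}(a)$. Restrict $\varphi$ to $\Psi.A$ and apply it to $x_0$. The result is a normal type denoting $B$, which we write $\langle x\rangle\varphi(x)$.

This operation commutes with a thinning $w$, because $\mathsf p\circ w^+=w\circ\mathsf p$ and $w^+$ fixes $x_0$. It is therefore available internally. We use the same notation for terms and for repeated binders.

### 4.3 Realizers for types

For $A:\mathrm{Ty}_k$ we define a type of *codes* $\mathrm{Code}_k(A):\mathcal V_{k+1}$. Simultaneously, for each code $c$ we define a logical family $c^\circ:\mathrm{Tm}(A)\to\mathcal V_k$.

We proceed by induction on $k$, and at each level by small induction-recursion. Making $c^\circ$ an index turns this into an indexed inductive definition, which exists in any presheaf topos [13, 18]. Constructors record their syntactic arguments, but we suppress these, writing for example $d(t)$ for $d(a,t)$.

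1. $\mathsf{nat}:\mathrm{Code}_0(\mathsf N)$. The family $\mathsf{nat}^\circ$ is generated by $\mathsf z:\mathsf{nat}^\circ(0)$, $\mathsf s:\mathsf{nat}^\circ(a)\to\mathsf{nat}^\circ(\mathsf{suc}\,a)$ and $\mathsf{ne}:\mathrm{Ne}(a)\to\mathsf{nat}^\circ(a)$.
2. $\mathsf{om}:\mathrm{Code}_0(\Omega)$, with $\mathsf{om}^\circ(P)=\mathrm{Nf}(P)$.
3. $\mathsf{pr}(v):\mathrm{Code}_0([P])$ for $v:\mathrm{Nf}(P)$, with $\mathsf{pr}(v)^\circ(p)=\{*\}$.
4. $\mathsf u_j:\mathrm{Code}_{j+1}(\mathsf U_j)$, with $\mathsf u_j^\circ(X)=\mathrm{Code}_j(\mathsf{El}\,X)$.
5. $\mathsf{el}(m):\mathrm{Code}_k(\mathsf{El}\,X)$ for $X:\mathrm{Tm}(\mathsf U_k)$ and $m:\mathrm{Ne}(X)$, with $\mathsf{el}(m)^\circ(a)=\mathrm{Ne}(a)$.
6. Given $c:\mathrm{Code}_k(A)$ and $d:\prod_a\prod_{t:c^\circ(a)}\mathrm{Code}_l(B(a))$, there are codes $\mathsf{pi}(c,d)$ for $\Pi_AB$ and $\mathsf{sg}(c,d)$ for $\Sigma_AB$, of level $\max(k,l)$. Their families are
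$$\mathsf{pi}(c,d)^\circ(f)=\prod_a\prod_{t:c^\circ(a)}d(t)^\circ(f\,a),\qquad \mathsf{sg}(c,d)^\circ(z)=\sum_{t:c^\circ(\mathsf{fst}\,z)}d(t)^\circ(\mathsf{snd}\,z).$$
7. Given $c:\mathrm{Code}_k(A)$ and a normal form $r$ of the relation $R$, there is a code $\mathsf{quo}(c,r):\mathrm{Code}_k(A/R)$. Its family is generated by $\mathsf{cl}:c^\circ(a)\to\mathsf{quo}(c,r)^\circ(\mathsf{cl}\,a)$ and $\mathsf{ne}:\mathrm{Ne}(q)\to\mathsf{quo}(c,r)^\circ(q)$.

Impredicativity causes no difficulty, because a proposition is realized by its normal form alone. *Recursion on codes* will mean induction on the level, followed by structural recursion.

**Construction 4.3 (Reflection and reification).** By recursion on $c:\mathrm{Code}_k(A)$ we define
$$\mathsf{ty}(c):\mathrm{NfTy}(A),\qquad \uparrow_c:\mathrm{Ne}(a)\to c^\circ(a),\qquad\downarrow_c:c^\circ(a)\to\mathrm{Nf}(a).$$
In the table, $S\triangleq\mathsf{ty}(c)$ and $S'\triangleq\langle x\rangle\,\mathsf{ty}(d(\uparrow_cx))$. Omitted subscripts are those of the realizer's family.

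| code | $\mathsf{ty}$ | $\uparrow n$ | $\downarrow$ |
|---|---|---|---|
| $\mathsf{nat}$ | $\mathsf N$ | $\mathsf{ne}(n)$ | $\mathsf z\mapsto\mathsf{zero}$; $\mathsf s(t)\mapsto\mathsf{suc}(\downarrow t)$; $\mathsf{ne}(n)\mapsto\mathsf{up}(\mathsf N,n)$ |
| $\mathsf{om}$ | $\Omega$ | $\mathsf{up}(\Omega,n)$ | $v\mapsto v$ |
| $\mathsf{pr}(v)$ | $\mathsf{Prf}(v)$ | $*$ | $*\mapsto\mathsf{prf}(v)$ |
| $\mathsf u_j$ | $\mathsf U_j$ | $\mathsf{el}(n)$ | $e\mapsto\mathsf{code}(\mathsf{ty}(e))$ |
| $\mathsf{el}(m)$ | $\mathsf{El}(m)$ | $n$ | $n\mapsto\mathsf{up}(\mathsf{El}(m),n)$ |
| $\mathsf{pi}(c,d)$ | $\Pi(S,S')$ | $t\mapsto{\uparrow}\mathsf{app}(S,S',n,\downarrow t)$ | $g\mapsto\mathsf{lam}(S,S',\langle x\rangle{\downarrow}g(\uparrow x))$ |
| $\mathsf{sg}(c,d)$ | $\Sigma(S,S')$ | $({\uparrow}\mathsf{fst}(S,S',n),\ {\uparrow}\mathsf{snd}(S,S',n))$ | $(t,t')\mapsto\mathsf{pair}(S,S',\downarrow t,\downarrow t')$ |
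| $\mathsf{quo}(c,r)$ | $\mathsf{Quo}(S,r)$ | $\mathsf{ne}(n)$ | $\mathsf{cl}(t)\mapsto\mathsf{cl}(S,r,\downarrow t)$; $\mathsf{ne}(n)\mapsto\mathsf{up}(\mathsf{Quo}(S,r),n)$ |

Each output denotes the required type or term. For reification, this uses the $\eta$ laws at $\mathsf{pi}$ and $\mathsf{sg}$, proof irrelevance at $\mathsf{pr}$, and $\mathsf{code}(\mathsf{El}\,X)=X$ at $\mathsf u_j$. ∎

**Construction 4.4 (Realizers for casts).** Let $e$ and $e'$ be codes for $A$ and $A'$, of any levels. For $a:\mathrm{Tm}(A)$ such that $a\mathrel\varepsilon A'$ holds, we define
$$K_{e,e'}:e^\circ(a)\to e'^\circ(\mathsf{cast}_{A,A'}(a))$$
by the first applicable clause.

1. If $e=\mathsf{pi}(c,d)$ and $e'=\mathsf{pi}(c',d')$, then $K(g)(t')=K_{d(t),d'(t')}(g(t))$, where $t=K_{c',c}(t')$.
2. If $e=\mathsf{sg}(c,d)$ and $e'=\mathsf{sg}(c',d')$, then $K(t,t_1)=(t',K_{d(t),d'(t')}(t_1))$, where $t'=K_{c,c'}(t)$.
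3. If $e=\mathsf{quo}(c,r)$ and $e'=\mathsf{quo}(c',r')$, then $K(\mathsf{cl}(t))=\mathsf{cl}(K_{c,c'}(t))$.
4. If both codes have head $\mathsf{pr}$, then $K(*)=*$.
5. If both are $\mathsf{nat}$, both are $\mathsf{om}$, or both are the same $\mathsf u_j$, then $K(t)=t$.
6. If both have head $\mathsf{el}$ or both have head $\mathsf{quo}$, and the skeletons $\mathsf{ty}(e)$ and $\mathsf{ty}(e')$ are equal, then $K(t)=t$.
7. Otherwise, $K(t)={\uparrow_{e'}}\,\mathsf{cast}(\mathsf{ty}(e),\mathsf{ty}(e'),\downarrow_et)$.

To justify the recursion, define $K_{e,e'}$ and $K_{e',e}$ together, for all $e'$, by recursion on $e$. Every recursive call involves an immediate subcode of $e$ on one side.

In clauses 1–3, Lemma 2.1 supplies the membership proofs for the recursive calls. They are unique, so no choice is involved. Equations (C2)–(C4) show that the results lie in the required families. Clause 5 is well typed by (C1).

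In clause 6, a single skeleton denotes both $A$ and $A'$. Hence $A=A'$, and the cast of $a$ equals $a$. Clause 3 has already dealt with $\mathsf{cl}$, so $t$ is given by an element of $\mathrm{Ne}(a)$ and belongs to both families.

In clause 7, either the heads differ, or the two normal types are distinct with head $\mathsf{El}$ or $\mathsf{Quo}$ and $t$ is neutral. This is exactly the side condition on neutral casts. ∎

**Lemma 4.5 (Regularity).** *For every code $e$, we have $K_{e,e}(t)=t$.*

*Proof.* By induction on $e$. In clause 1, the induction hypothesis for $c$ gives $t=t'$, and then the hypothesis for $d(t')$ gives $K(g)(t')=g(t')$. In clause 2 it gives first $t'=t$ and then equality of the second components. Clause 3 follows from the hypothesis for $c$. Clauses 4–6 return their argument, and clause 7 does not arise. ∎

### 4.4 The logical families model

We form the usual glued category with families $\mathcal G$ [6, 15].

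- A context is a context $\Gamma$ of $\mathcal S$ with a family $\Gamma^\bullet$, valued in some $\mathcal V_k$, over the presheaf of substitutions $\gamma$ into $\Gamma$.
- A substitution is a syntactic substitution together with a map of these families over it.
- A type of level $k$ is a syntactic type $A$ with $A^\bullet:\prod_\gamma\prod_{\gamma^\bullet:\Gamma^\bullet(\gamma)}\mathrm{Code}_k(A[\gamma])$.
- A term is a syntactic term $a$ with $a^\bullet:\prod_\gamma\prod_{\gamma^\bullet}(A^\bullet\gamma^\bullet)^\circ(a[\gamma])$.

Context extension pairs $\gamma^\bullet$ with a realizer of the new variable.

**Proposition 4.6.** *$\mathcal G$ is a model of ZTT with the axioms $\mathcal A$, and the projection $\mathcal G\to\mathcal S$ is a homomorphism.*

*Proof.* The syntactic part of each operator is that of $\mathcal S$. We define its realizer pointwise in $(\gamma,\gamma^\bullet)$, which we suppress. Commutation with substitution is then automatic.

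*Types.* We realize $\mathsf N$, $\Omega$, $[P]$, $\mathsf U_k$, $\Pi_AB$ and $\Sigma_AB$ by $\mathsf{nat}$, $\mathsf{om}$, $\mathsf{pr}(P^\bullet)$, $\mathsf u_k$, $\mathsf{pi}(A^\bullet,B^\bullet)$ and $\mathsf{sg}(A^\bullet,B^\bullet)$. We realize $A/R$ by $\mathsf{quo}(A^\bullet,r)$, where $r\triangleq\langle x\rangle\langle y\rangle R^\bullet(\uparrow x,\uparrow y)$. The operators $\mathsf{El}$ and $\mathsf{code}$ act as the identity on realizers.

*Functions and pairs.* Abstraction, application, pairing and projection are realized by the corresponding operations of the internal language. The $\beta$ and $\eta$ laws are inherited from it.

*Propositions.* We put
$$(\forall x{:}A.P)^\bullet=\mathsf{all}(\mathsf{ty}(A^\bullet),\langle x\rangle P^\bullet(\uparrow x)),\qquad (a\approx b)^\bullet=\mathsf{eq}(\mathsf{ty}(A^\bullet),\mathsf{ty}(B^\bullet),\downarrow a^\bullet,\downarrow b^\bullet).$$
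Every proof, including each axiom, is realized by $*$. Proof irrelevance follows.

*Numbers.* Zero and successor are realized by $\mathsf z$ and $\mathsf s$. For the eliminator with motive $C$, base $b$ and step $f$, define a function $F$ on realizers by
$$\begin{aligned}
F(\mathsf z)&=b^\bullet,\qquad F(\mathsf s(t))=f^\bullet(t,F(t)),\\
F(\mathsf{ne}(n))&={\uparrow}\,\mathsf{rec}\big(\langle x\rangle\mathsf{ty}(C^\bullet(\uparrow x)),\ \downarrow b^\bullet,\ \langle x\rangle\langle y\rangle{\downarrow}f^\bullet(\uparrow x,\uparrow y),\ n\big).
\end{aligned}$$
The first two clauses give the computation rules.

*Quotients.* The constructor is realized by $\mathsf{cl}$. The eliminator is realized by
$$\begin{aligned}
F(\mathsf{cl}(t))&=f^\bullet(t),\\
F(\mathsf{ne}(n))&={\uparrow}\,\mathsf{qelim}\big(\mathsf{ty}(A^\bullet),\ r,\ \langle x\rangle\mathsf{ty}(C^\bullet(\uparrow x)),\ \langle x\rangle{\downarrow}f^\bullet(\uparrow x),\ n\big).
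\end{aligned}$$
The first clause gives the computation rule, and no other judgmental equation is required of the eliminator.

*Casts.* We realize $\mathsf{cast}_{A,A'}(a)$ by $K_{A^\bullet,A'^\bullet}(a^\bullet)$. Equation (C1) is Lemma 4.5, and (C2)–(C4) are clauses 1–3 of Construction 4.4. ∎

### 4.5 Normalization theorem

By initiality, the projection has a homomorphic section. So every type and term of $\mathcal S$ has a realizer, and these realizers respect all operators and substitution.

For each telescope $\Psi$, define a realizer $\iota_\Psi$ of the identity substitution at stage $\Psi$ by
$$\iota_{\cdot}=*,\qquad \iota_{\Psi.A}=(\iota_\Psi[\mathsf p],\ \uparrow x_0).$$
For $A$ and $a:A$ over $\Psi$, write $\hat A=A^\bullet\iota_\Psi$ and $\hat a=a^\bullet\iota_\Psi$. Put $\mathrm{nf}(A)=\mathsf{ty}(\hat A)$ and $\mathrm{nf}(a)={\downarrow_{\hat A}}\hat a$.

**Theorem 4.7 (Normalization).** *In every telescope, each type $A$ is denoted by exactly one normal type, namely $\mathrm{nf}(A)$. Each term $a$ is denoted by exactly one normal term, namely $\mathrm{nf}(a)$.*

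*Proof.* Existence holds by construction. For uniqueness we prove three statements simultaneously by induction on skeletons, in all telescopes.

- (i) If $T$ denotes $A$, then $\mathrm{nf}(A)=T$.
- (ii) If $v$ denotes $a$, then $\mathrm{nf}(a)=v$.
- (iii) If $n$ denotes $a:A$, then $\hat a={\uparrow_{\hat A}}n$.

Evaluating a family at $\uparrow x$ under $\langle x\rangle$ is the same as evaluating it at $\iota_{\Psi.A}$. Hence every bound argument produced in Sections 4.3 and 4.4 is the value of $\mathrm{nf}$ on the corresponding family.

*Formers and constructors.* For any normal type or term whose head is not $\mathsf{El}$ or $\mathsf{up}$, unfolding $\mathrm{nf}$ gives that head applied to the values of $\mathrm{nf}$ on its arguments. The induction hypotheses conclude.

*The case $\mathsf{El}(n)$.* By (iii), the code of the type is ${\uparrow_{\mathsf u_k}}n=\mathsf{el}(n)$, whose normal type is $\mathsf{El}(n)$.

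*The case $\mathsf{up}(T,n)$.* By (i) and the side condition, $\hat A$ has head $\mathsf{nat}$, $\mathsf{om}$, $\mathsf{quo}$ or $\mathsf{el}$. For each of these, ${\downarrow}{\uparrow}n=\mathsf{up}(\mathsf{ty}(\hat A),n)$. Now use (i) and (iii).

*Variables.* These follow from the definition of $\iota_\Psi$ and the naturality of $\uparrow$.

*Eliminators.* By (iii), the principal argument is realized by $\uparrow n$. On such a realizer, each of $\mathsf{app}$, $\mathsf{fst}$, $\mathsf{snd}$, $\mathsf{rec}$ and $\mathsf{qelim}$ returns the reflection of a neutral term, at the code of its result type. That neutral term is the same eliminator applied to $n$ and to the values of $\mathrm{nf}$ on the other arguments. Now use (i) and (ii).

*The case $\mathsf{cast}(T,T',v)$.* Let its arguments denote $A$, $A'$ and $a$. By (i) and (ii), we have $\mathsf{ty}(\hat A)=T$, $\mathsf{ty}(\hat A')=T'$ and ${\downarrow}\hat a=v$. If both heads are $\mathsf{Quo}$, then $v$ has head $\mathsf{up}$, so $\hat a$ is not of the form $\mathsf{cl}(t)$. The side condition therefore excludes clauses 1–6 of Construction 4.4, and clause 7 returns ${\uparrow}\mathsf{cast}(T,T',v)$. ∎

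*Proof of Theorem 4.1.* The elements of $\mathcal S$ are represented by derivable terms of a computably presented generalized algebraic theory, so their equality is semidecidable. It is therefore semidecidable whether a skeleton denotes a given type or term: search for representatives of its subterms and of its missing proofs, and verify finitely many equations.

Dovetail this search over all normal skeletons. By Theorem 4.7, it terminates and returns the value of $\mathrm{nf}$. Two types, or two terms of one type, are equal exactly when their normal forms coincide, so equality is decidable.

To decide whether an expression denotes, follow the definition in Section 4.1. The annotations determine the type demanded of each argument, so each check is an equality of types. The same procedure checks contexts, and compares the type of an expression with a given type. ∎

Since $\mathrm{nf}(\Pi_AB)=\Pi(\mathrm{nf}\,A,\mathrm{nf}\,B)$, and similarly for the other formers, type constructors are injective for *judgmental* equality. It is only their injectivity for $\approx$ that has been given up.

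### 4.6 Canonicity theorem

*Proof of Theorem 4.2.* We claim that no neutral term denotes in the empty telescope. Otherwise, choose one of least size. It is not a variable. It is not an eliminator, whose principal argument would be a smaller example. So it has the form $\mathsf{cast}(T,T',v)$.

By minimality, neither $T$ nor $T'$ has head $\mathsf{El}$, and $v$ does not have head $\mathsf{up}$. The side condition then forces the heads of $T$ and $T'$ to differ. Since the cast denotes, there is a closed proof that the term denoted by $v$ belongs to the type denoted by $T'$. In the tagged model, this gives a common element of two types with different heads, which is impossible.

Now let $a:\mathsf N$ be closed. By the claim, its realizer $\hat a\in\mathsf{nat}^\circ(a)$ is built from $\mathsf z$ and $\mathsf s$ alone, so $a$ equals a numeral. Distinct numerals are distinct in the tagged model. ∎

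## 5 The limits of judgmental unicity

Let $\mathbb B$ be Martin-Löf type theory with $\Pi$, $\Sigma$, $\mathsf N$, identity types, a universe $\mathsf U$ closed under these, function extensionality and judgmental UIP. In this section $\neg X$ abbreviates $X\to\mathsf{Id}(0,1)$, and $\mathbf 0$ is the constant function $\lambda n.0$. We write $\mathsf{coe}_h$ for transport along $h:\mathsf{Id}_{\mathsf U}(X,Y)$.

Throughout, $\mathcal T$ is a theory extending $\mathbb B$, with a syntax on which substitution and the operations of $\mathbb B$ are computable. We assume three properties.

- *Consistency:* there is no closed term of $\mathsf{Id}(0,1)$.
- *Canonicity:* every closed term of type $\mathsf N$ is judgmentally equal to a numeral.
- *Decidability:* judgmental equality of terms of type $\mathsf N$ is decidable in every context.

Nothing is assumed about how $\mathcal T$ achieves these.

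### 5.1 A continuity lemma

Canonicity forces equations between closed terms, and judgmental UIP extends them to terms that depend on a hypothetical proof. A decision procedure cannot confine these equations to the cases where the hypothesis is provable. The argument is a diagonalization in the manner of Kreisel, Lacombe and Shoenfield [16].

**Lemma 5.1.** *In $\mathcal T$, let $E(\alpha)$ be an identity type depending on $\alpha:\mathsf N\to\mathsf N$, and let $t(\alpha,h):\mathsf N$ for $h:E(\alpha)$. Suppose that*
$$G(\alpha)\triangleq\textstyle\sum_{h:E(\alpha)}\mathsf{Id}(t(\alpha,h),0)$$
*has a closed element at $\alpha=\mathbf 0$. Then there is a closed term $\beta$ of $\mathbb B$ such that $\mathbb B$ proves $\neg\mathsf{Id}(\beta,\mathbf 0)$, and in $\mathcal T$*
$$h:E(\beta)\vdash t(\beta,h)=0:\mathsf N.$$

*Proof.* For a program $e$, let $\beta_e(n)$ be $1$ if $e$ halts with output $1$ within $n$ steps, and $0$ otherwise. This function is primitive recursive, and is given by a closed term of $\mathbb B$ computable from $e$. We use two facts.

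- If $e$ outputs $1$, then $\beta_e$ takes the value $1$ at some numeral. So $\mathbb B$ proves $\neg\mathsf{Id}(\beta_e,\mathbf 0)$.
- If $e$ outputs $0$, then $\mathbb B$ proves $\mathsf{Id}(\beta_e,\mathbf 0)$. Compute the finitely many steps before halting, use induction for the later ones, and apply function extensionality.

By Kleene's recursion theorem, there is a program $e$ that decides the judgment $h:E(\beta_e)\vdash t(\beta_e,h)=0$, and outputs $1$ if it holds and $0$ if it fails.

Suppose that $e$ outputs $0$. Transporting the given element of $G(\mathbf 0)$ yields a closed $p:E(\beta_e)$ and a closed proof of $\mathsf{Id}(t(\beta_e,p),0)$. By canonicity, $t(\beta_e,p)$ equals a numeral, and by consistency that numeral is $0$. In the context $h:E(\beta_e)$, judgmental UIP gives $h=p$. Hence $t(\beta_e,h)=0$, contradicting the output.

So $e$ outputs $1$, and we take $\beta=\beta_e$. ∎

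### 5.2 Universes and subobject classifiers

We apply the lemma to a family of types reminiscent of those used by Escardó and Streicher [9]. Put $Z(\alpha)\triangleq\mathsf{Id}(\alpha,\mathbf 0)$ and
$$F(\alpha)\triangleq\textstyle\sum_{b:\mathsf N}\big(Z(\alpha)\to\mathsf{Id}(b,0)\big)\times\big(\neg Z(\alpha)\to\mathsf{Id}(b,1)\big)\ :\ \mathsf U.$$
A type is a *subsingleton* if any two of its elements can be identified.

**Lemma 5.2.** *$\mathbb B$ proves that $F(\alpha)$ is a subsingleton. It also proves that $Z(\alpha)$ gives an element with first component $0$, and that $\neg Z(\alpha)$ gives one with first component $1$.*

*Proof.* From $z:Z(\alpha)$ we get $(0,\ \lambda\_.\mathsf{refl},\ \lambda k.\,k\,z)$. From $k:\neg Z(\alpha)$ we get $(1,\ \lambda z.\,(k\,z)^{-1},\ \lambda\_.\mathsf{refl})$.

Suppose two elements have first components $b$ and $b'$, and assume $\neg\mathsf{Id}(b,b')$. Then $\neg Z(\alpha)$ holds, since $Z(\alpha)$ would make both components $0$. So both are $1$, a contradiction. Equality of numbers is decidable, and hence $\mathsf{Id}(b,b')$. The other components agree by function extensionality and UIP. ∎

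Let $z_0:F(\mathbf 0)$ be the element obtained from $\mathsf{refl}$.

*Proof of Theorem B(1).* Take
$$E(\alpha)\triangleq\mathsf{Id}_{\mathsf U}(F(\mathbf 0),F(\alpha)),\qquad t(\alpha,h)\triangleq\mathsf{fst}(\mathsf{coe}_h\,z_0).$$
Reflexivity inhabits $G(\mathbf 0)$, so Lemma 5.1 gives a term $\beta$. By Lemma 5.2, $\mathbb B$ proves that both $F(\mathbf 0)$ and $F(\beta)$ are contractible.

Given $h:E(\beta)$, apply the last component of $\mathsf{coe}_h\,z_0$ to the proof of $\neg Z(\beta)$. This yields $\mathsf{Id}(t(\beta,h),1)$, while $t(\beta,h)=0$ judgmentally. Thus $\mathcal T$ proves $\neg\mathsf{Id}_{\mathsf U}(F(\mathbf 0),F(\beta))$.

ETT does not prove this, as a simplified form of the cardinal model of Bauer and Winterhalter [28] shows. In the set model, follow every type former by the operation that replaces each singleton with $\{\emptyset\}$. Transport the introduction and elimination rules along the unique bijection. Let $\mathsf U$ consist of the sets in $V_{\kappa_0}$ that this operation fixes. The result is a model of ETT in which $F(\mathbf 0)$ and $F(\beta)$ are equal. ∎

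In particular, consider any variant of XTT with natural numbers that retains function extensionality, judgmental UIP, the identity eliminator and canonicity. If it is sound for all models of ETT, then its judgmental equality is undecidable.

A *subobject classifier* is a type $\Omega$ with an element $\top$, such that every subsingleton $X$, in any context, is logically equivalent to $\mathsf{Id}_\Omega(\chi,\top)$ for some $\chi:\Omega$. A quotient by $R$ is *effective* if $\mathsf{Id}(\mathsf{cl}\,x,\mathsf{cl}\,y)$ is logically equivalent to $R(x,y)$.

*Proof of Theorem B(2).* We first show that $F(\alpha)$ is not logically equivalent, in the context $\alpha:\mathsf N\to\mathsf N$, to any identity type $E(\alpha)$. Suppose that it is, with $\phi:E(\alpha)\to F(\alpha)$, and put $t(\alpha,h)\triangleq\mathsf{fst}(\phi\,h)$.

The type $E(\mathbf 0)$ is inhabited because $F(\mathbf 0)$ is. Every element of $F(\mathbf 0)$ has first component provably $0$, so $G(\mathbf 0)$ is inhabited. Take $\beta$ from Lemma 5.1.

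Now $F(\beta)$ has a closed element, and hence there is a closed $p:E(\beta)$. The number $t(\beta,p)$ equals $0$ by the lemma, and is provably $1$ because $\neg Z(\beta)$ holds. This contradicts consistency.

A subobject classifier would supply such an $E(\alpha)$ directly. For quotients, consider the relation on $\mathsf N$ given by
$$R(x,y)\triangleq\neg\mathsf{Id}(x,y)\to F(\alpha).$$
It is subsingleton-valued and symmetric. It is reflexive, because $\mathsf{Id}(0,1)$ implies $\neg Z(\alpha)$ and hence $F(\alpha)$. It is transitive, by deciding whether the first two of the three numbers are equal. Since $R(0,1)$ is logically equivalent to $F(\alpha)$, an effective quotient would supply $E(\alpha)\triangleq\mathsf{Id}(\mathsf{cl}\,0,\mathsf{cl}\,1)$. ∎

Thus the restriction of ZTT's quotients to $\Omega$-valued relations, and its lack of general unique choice, cannot both be lifted, nor can either one.

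### 5.3 Inversion is forced

Finally, the same lemma shows that closed instances of the inversion axiom (I3) arise in any competing design. For $P:\mathsf N\to\Omega$, write $S(P)\triangleq\sum_{n:\mathsf N}[P\,n]$.

**Proposition 5.3.** *Suppose that $\mathcal T$ also has the rules for $\Omega$, $[-]$ and $\forall$ of Section 2, with $[P]$ in $\mathsf U$, and propositional extensionality. Let $P,Q:\mathsf N\to\Omega$ be closed, let $m$ be a numeral, and let $p$ be a closed proof of $P\,m$. Then $\mathcal T$ proves*
$$\textstyle\prod_{h:\mathsf{Id}_{\mathsf U}(S(P),S(Q))}\mathsf{Id}\big(\mathsf{fst}(\mathsf{coe}_h(m,p)),\ m\big).$$

*Proof.* Define
$$P_\alpha(n)\triangleq(\forall\_{:}Z(\alpha).\,P\,n)\wedge(\forall\_{:}\neg Z(\alpha).\,Q\,n).$$
The type $\mathsf{Id}(0,1)$ implies every proposition, by transport in a predicate defined by recursion. So by propositional and function extensionality, $Z(\alpha)$ implies $\mathsf{Id}(P_\alpha,P)$, and $\neg Z(\alpha)$ implies $\mathsf{Id}(P_\alpha,Q)$.

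Take $E(\alpha)\triangleq\mathsf{Id}_{\mathsf U}(S(P),S(P_\alpha))$, and let $t(\alpha,h)$ be the distance between $\mathsf{fst}(\mathsf{coe}_h(m,p))$ and $m$. The type $G(\mathbf 0)$ is inhabited, by transporting reflexivity from $P$ to $P_{\mathbf 0}$. Lemma 5.1 then proves the required statement with $P_\beta$ in place of $Q$. Transport along $\mathsf{Id}(P_\beta,Q)$ concludes. ∎
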